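\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Sch}{\mathbb S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\LG}{LG}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

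\title[Mukai's Brill--Noether loci and secant varieties]{Cohomology of Mukai's Brill--Noether loci and Pfaffian equations of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the loci of rank two bundles with canonical determinant and $k$ sections on a general curve are arithmetically Cohen--Macaulay. We also prove that the forms of degree $m$ vanishing on the $(m-1)$-st secant variety of a general canonical curve of genus $g\geq5$ are spanned by the Pfaffians of such bundles when $3g-3\geq m(2m+1)$. This is the whole range in which the bundles exist, and we compute the number of these forms. In genus $19$ there are sixteen independent quintics and no Pfaffians.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: 14H60, 14H51, 14N07, 14D23.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq5$, with canonical bundle $K$. Let $SU_C(2,K)$ be the moduli space of semistable rank two bundles with determinant $K$, and $\Theta$ the ample generator of its Picard group. The classes of bundles with at least $k$ independent sections form a closed subvariety $W_k\subset SU_C(2,K)$, studied by Mukai \cite{M2} and by Bertram and Feinberg \cite{BF}. Its expected dimension is
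$$\rho(g,k)=3g-3-\binom{k+1}{2}.$$
For a general curve of genus $11$, Mukai \cite{M1} showed that $W_7$ is a $K3$ surface, from which one recovers the unique $K3$ surface containing $C$. This correspondence underlies the work of Barros \cite{Ba} and of Barros and Mullane \cite{BM} on pointed $K3$ surfaces of genus $11$. In higher genus the general curve lies on no $K3$ surface, but the loci $W_k$ still carry information about moduli. They give divisors of small slope in genus $13$ and $16$, and Farkas has used them to prove that $\overline{\mathcal M}_{19}$ and $\overline{\mathcal M}_{20}$ are of general type, see \cite{FJP,F}.

These applications concern a few values of $(g,k)$, for which $W_k$ has small dimension. In this paper we study the coherent cohomology of $W_k$ for all $g$ and $k$, and what it says about the canonical curve. Our first result is the following.

\begin{theorem}\label{acm}
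Let $C$ be general and $\rho=\rho(g,k)\geq1$. Then $H^0(W_k,\OO)=\cc$, and for every $h\in\zz$,
$$H^i(W_k,\Theta^h)=0\quad\text{for }0<i<\rho$$
and the restriction $H^0(SU_C(2,K),\Theta^h)\to H^0(W_k,\Theta^h)$ is surjective. Thus $\bigoplus_{h\geq0}H^0(W_k,\Theta^h)$ is a Cohen--Macaulay quotient of the ring of generalized theta functions.
\end{theorem}

Let $\Sec^{m-1}(C)\subset\pp^{g-1}$ be the closure of the union of the spans of $m-1$ points of the canonical curve. It lies on no hypersurface of degree less than $m$. We write
$$I_m\subset\Sym^mH^0(C,K)$$
for the space of forms of degree $m$ vanishing on it. A semistable bundle $E$ with determinant $K$ and a subspace $V\subset H^0(E)$ of dimension $2m$ define a skew matrix of linear forms $\bigwedge^2V\to H^0(K)$. This matrix has rank at most two along $C$, so its Pfaffian $\Pf(E,V)$ belongs to $I_m$. We denote by $\GG_{2m}$ the stack of pairs $(E,V)$ and by $\VV$ its tautological bundle.

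The space $I_2$ is spanned by quadrics of rank at most four, by Green's theorem \cite{G}; see \cite{AM,AH} for general curves. Determinantal equations for secant varieties were proposed in \cite{EKS} and are known for sufficiently positive embeddings, cf.\ \cite{Gi,AP}. For a general canonical curve, $m\times m$ determinants coming from line bundles exist only when $g\geq m^2$. We show that the Pfaffians span $I_m$ as soon as they exist, which happens from $g\approx\frac23m^2$ on.

\begin{theorem}\label{main}
Let $C$ be general, $m\geq2$ and $\rho=\rho(g,2m)=3g-3-m(2m+1)$.
\begin{enumerate}
\item If $\rho\geq0$, the Pfaffians $\Pf(E,V)$ span $I_m$.
\item If $\rho\geq1$, evaluation on Pfaffians is an isomorphism $I_m^\vee\overset{\sim}{\to}H^0(\GG_{2m},\det\VV^\vee)$.
\item If $\rho\geq-1$, then
$$\dim I_m=\sum_{i=0}^m\,[t^i]\,(1+t)^g(1-t)^{2i-1},$$
where $[t^i]$ denotes the coefficient of $t^i$.
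\end{enumerate}
\end{theorem}

When $\rho<0$ a general curve has no pairs $(E,V)$. The next corollary shows that the first assertion can fail already for $\rho=-1$.

\begin{corollary}\label{cor}
For a general curve of genus $13$, the quartics containing $\Sec^3(C)$ form a pencil, which is spanned by Pfaffians. For a general curve of genus $19$ one has $\dim I_5=16$, although $\GG_{10}$ is empty.
\end{corollary}

The method also applies to special curves, and it can produce a bundle from an equation.

\begin{theorem}\label{twelve}
Let $C$ be any smooth curve of genus $12$. If a quartic contains $\Sec^3(C)$, then $C$ has a semistable rank two bundle with canonical determinant and eight independent sections. In particular, $I_4=0$ for a general curve of genus $12$.
\end{theorem}

We do not determine the Kodaira dimension of any new moduli space. In particular, we do not settle the cases of $\overline{\mathcal M}_{17}$ and $\overline{\mathcal M}_{18}$, which are not covered by \cite{F}.

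The proofs rest on two known results: Teixidor's Petri theorem \cite{Te} and Teleman's Borel--Weil--Bott theorem \cite{T1}. Let $R$ be the dual of the complex computing the cohomology of the universal bundle. After some preliminaries in \S1, we show in \S2 that the cohomology of $\Theta^h\otimes R^{\otimes n}$, for $n<2g-2$, lies in non-positive degrees if $h\geq0$, vanishes if $-3\leq h\leq-1$, and lies in high degrees if $h\leq-4$. In \S3 we filter the direct images of $\OO$ and $\det\VV^\vee$ by twisted Schur functors of $R$. This replaces the resolution of J\'ozefiak, Pragacz and Weyman \cite{JPW}, which requires a global symmetric matrix. In \S4 we identify the cohomology of $\bigwedge^{2m}R$ in degree zero with $I_m^\vee$. The theorems are proved in the last section.

\section{Rank two bundles with canonical determinant}

Let $\MM$ be the stack of rank two bundles $E$ on $C$ with an isomorphism $\det E\cong K$, and let $\NN\subset\MM$ be the open substack of semistable bundles. A theta characteristic identifies $\MM$ with the stack of $SL_2$-bundles. We call $\EE$ the universal bundle on $C\times\MM$ and set
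$$R=R\Gamma(C,\EE)^\vee,\qquad\Theta=\det R.$$
By Serre duality on $C$,
\begin{equation}\label{selfdual}
R\cong R\Gamma(C,\EE)[1],\qquad R^\vee\cong R[-1].
\end{equation}
The stack $\NN$ is smooth of dimension $3g-3$, with canonical bundle $\Theta^{-4}$. Its good moduli space is $SU_C(2,K)$, and $\Theta$ descends to the ample generator.

We recall the Lagrangian description of $R$, cf.\ \cite{M2}. Let $D$ be an effective divisor of large degree. The spaces $H^0(E(D)/E(-D))$ form a vector bundle $\mathcal S$ on $\NN$, which is symplectic for the residue pairing. The subspaces $H^0(E(D))$ and $H^0(E/E(-D))$ form Lagrangian subbundles $A$ and $B$, whose fibers meet in $H^0(E)$. We have
$$R=[B\to A^\vee],$$
placed in degrees $-1$ and $0$. The rank $N=2\deg D$ of $A$ and $B$ can be taken as large as we like.

\begin{definition}
The stack $\GG_k$ parameterizes pairs $(E,V)$, where $E\in\NN$ and $V\subset H^0(E)$ has dimension $k$. We denote by $\pi:\GG_k\to\NN$ the projection.
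\end{definition}

\begin{theorem}[Thm.~1.1 in \cite{Te}]\label{petri}
If $C$ is general, the multiplication map $\Sym^2H^0(E)\to H^0(\Sym^2E)$ is injective for every semistable $E$ of rank two and determinant $K$.
\end{theorem}

Locally around $E$, the complex $R$ is given by a symmetric matrix of size $h^0(E)$, whose differential is dual to this multiplication map. Let $C$ be general. Then $\pi$ is locally a smooth pullback of the standard resolution of the variety of symmetric matrices of corank at least $k$. Hence $\GG_k$ is empty or smooth of dimension $\rho(g,k)$. Symmetric determinantal varieties have rational singularities \cite[\S6.3]{W}, and pushforward to a good moduli space is exact. Therefore
\begin{equation}\label{GW}
H^i(W_k,\Theta^h)=H^i(\GG_k,\Theta^h).
\end{equation}

A strictly semistable bundle with $k$ sections yields a line bundle of degree $g-1$ with at least $k/2$ sections. By the Brill--Noether theorem, the classes of these bundles form a set of dimension at most $g-\lceil k/2\rceil^2$. When this number is non-negative it is at most $\rho(g,k)$, because $g\geq5$. So for a general curve $\dim W_k\leq\rho(g,k)$, and $\GG_k$ is empty if $\rho(g,k)<0$.

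We turn to secant varieties. Let $C^{(m)}$ be the symmetric product and $\Delta\subset C^{(m)}$ the divisor of non-reduced cycles. Let $K^{(m)}$ be the descent of $K^{\boxtimes m}$ to $C^{(m)}$, so that $H^0(K^{(m)})=\Sym^mH^0(K)$. The following is standard, cf.\ \cite{ENP}.

\begin{lemma}\label{secant}
We have $I_m=H^0(C^{(m)},K^{(m)}(-\Delta))$ and
$$\chi(C^{(m)},K^{(m)}(-\Delta))=[t^m]\,(1+t)^g(1-t)^{2m-1}.$$
\end{lemma}

\begin{proof}
Let $F$ be a form of degree $m$ and expand $F(t_1p_1+\ldots+t_{m-1}p_{m-1})$ by polarization. Every term has a repeated point, and the coefficient of $t_1^2t_2\cdots t_{m-1}$ is a non-zero multiple of $F(p_1,p_1,p_2,\ldots,p_{m-1})$. Thus $F\in I_m$ if and only if its polarization vanishes on $\Delta$.

With the usual classes $x,\theta$ of \cite[Ch.~VII, VIII]{ACGH}, the class of $K^{(m)}(-\Delta)$ is $2\theta-2mx$. Moreover $c(T_{C^{(m)}})=(1+x)^{m-g+1}e^{-\theta/(1+x)}$ and $x^{m-i}\theta^i=g!/(g-i)!$. By Riemann--Roch, the Euler characteristic is
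$$\operatorname{Res}_{x=0}\ e^{-2mx}(1-e^{-x})^{g-m-1}\Big(2+\frac1{e^x-1}\Big)^gdx.$$
Now substitute $t=1-e^{-x}$.
\end{proof}

\section{Cohomology on the stack of semistable bundles}

In this section $C$ is arbitrary. An \textit{evaluation bundle of length $n$} is a bundle $\EE_{x_1}\otimes\ldots\otimes\EE_{x_n}$ on $\MM$, where the points $x_i\in C$ need not be distinct. For $SL_2$, Teleman's theorem reads as follows.

\begin{theorem}[\cite{T1}]\label{teleman}
Let $h\geq0$ and let $y_1,\ldots,y_s\in C$ be distinct. The cohomology of $\Theta^h\otimes\bigotimes_a\Sym^{n_a}\EE_{y_a}$ on $\MM$ vanishes if $h+2$ divides some $n_a+1$. Otherwise it is concentrated in degree $\sum_a\lfloor(n_a+1)/(h+2)\rfloor$. Moreover $H^0(\MM,\OO)=\cc$.
\end{theorem}

In the second case the degree is at most $\sum_a\lfloor n_a/2\rfloor$. We need two complements. The first appears in \cite{XY} in the range that we use. We include a proof of both.

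\begin{lemma}\label{hecke}
Let $\FF$ be an evaluation bundle and $y\in C$ a point not occurring in $\FF$.
\begin{enumerate}
\item $H^*(\MM,\Theta^h\otimes\FF)=0$ for $h<0$.
\item The cup product $H^*(\MM,\FF)\otimes H^*(\MM,\Sym^n\EE_y)\to H^*(\MM,\FF\otimes\Sym^n\EE_y)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p:P\to\MM$ be the $\pp^1$-bundle of rank one quotients $\EE_y\to q$. Taking the kernel of $E\to q$ defines a second $\pp^1$-bundle $p':P\to\MM'$, over the stack of bundles with determinant $K(-y)$. We have $q=\OO_p(1)=\OO_{p'}(-1)$. The inverse $\Theta'$ of the determinant of cohomology on $\MM'$ pulls back to $\Theta\otimes q$, and $\FF$ is a pullback along both $p$ and $p'$. Set
$$H(a,b)=R\Gamma(P,\FF\otimes\Theta^a\otimes\Theta'^{\,b}).$$
The bundles defining $p$ and $p'$ have trivial determinant. By relative duality, $H(a,b)=0$ if $a=-1$ or $b=-1$, and
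\begin{equation}\label{reflect}
\begin{aligned}
H(a,b)&\cong H(a+2b+2,\,-b-2)[-1]&&\text{if }b\leq-2,\\
H(a,b)&\cong H(-a-2,\,b+2a+2)[-1]&&\text{if }a\leq-2.
\end{aligned}
\end{equation}
These rules preserve $a+b$, and one of the four cases applies whenever $a+b<0$. By induction on the cohomological degree, $H(a,b)=0$ for all such pairs. This proves (1).

Next, $H(-n,n)=R\Gamma(\MM,\FF\otimes\Sym^n\EE_y)$. By (\ref{reflect}) it is zero for $n$ odd and equals $H(0,0)[-n/2]$ for $n$ even. Each isomorphism in (\ref{reflect}) is obtained by tensoring with $\FF$ an isomorphism of complexes on $\MM$ or on $\MM'$. Hence it commutes with cup product by the classes of $H^*(\MM,\FF)=H^*(P,\FF)=H^*(\MM',\FF)$. This reduces (2) to the case $n=0$.
\end{proof}

To pass to $\NN$ we use the quantization theorem, cf.\ \cite[\S2]{T2}, \cite[\S1]{TW} and \cite{HL}. Let $S$ be a Harder--Narasimhan stratum in a stack of bundles or of parabolic bundles, and assume that $S$ is closed. At a split point $E=L\oplus KL^{-1}$ of $S$, with $L$ destabilizing, let $\cc^*$ act with weight $1$ on $L$ and weight $-1$ on $KL^{-1}$. The theorem says that a vector bundle $\mathcal U$ has no cohomology with supports in $S$ if all the weights of $\mathcal U\otimes\det N_S$ at the split points are negative.

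\begin{proposition}\label{window}
Let $n<2g-2$.
\begin{enumerate}
\item If $\FF$ is an evaluation bundle of length $n$ and $h\geq-2$, then $H^*(\MM,\Theta^h\otimes\FF)=H^*(\NN,\Theta^h\otimes\FF)$.
\item The complex $R\Gamma(\NN,\Theta^h\otimes R^{\otimes n})$ is concentrated in degrees $\leq0$ if $h\geq0$, is zero if $-3\leq h\leq-1$, and is concentrated in degrees $\geq3g-3-n$ if $h\leq-4$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the stratum where $\deg L=g-1+d$, with $d\geq1$, the normal space $H^1(KL^{-2})$ has dimension $g-1+2d$ and weight $-2$. The weight of $\Theta$ is $-2d$. So the weights of $\Theta^h\otimes\FF\otimes\det N_S$ are at most
$$n-(2g-2)-(4+2h)d<0.$$
The codimensions of the strata tend to infinity, so in each degree only finitely many strata have to be removed. This gives (1).

By (\ref{selfdual}), the complex in (2) is $R\Gamma(C^n,\KK)[n]$, where $\KK$ is the direct image of $\Theta^h\otimes\EE^{\boxtimes n}$ along $C^n\times\NN\to C^n$. Since $\NN$ has a projective good moduli space, $\KK$ is perfect. Its fibers are computed by (1). For $h=-1,-2$ they vanish by Lemma \ref{hecke}. Let $h\geq0$. The points of $C^n$ whose coordinates coincide with multiplicities $n_a$ form a set of codimension $\sum(n_a-1)$. There the fiber of $\KK$ lies in degrees at most $\sum\lfloor n_a/2\rfloor\leq\sum(n_a-1)$. Thus the $i$-th cohomology sheaf of $\KK$ is supported in codimension at least $i$, and $R\Gamma(C^n,\KK)$ lies in degrees $\leq n$.

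For $h\leq-3$ we need Serre duality. Let $P^s\subset P|_\NN$ be the open substack where $\ker(E_y\to q)$ is not the fiber of a line subbundle of degree $g-1$. This is the stack of stable parabolic bundles for a small weight, a $\mu_2$-gerbe over a smooth projective variety \cite{MS}. Its complement in $P|_\NN$ is a single stratum, whose normal space $H^1(KL^{-2}(-y))$ has dimension $g$ and weight $-2$. There $\Theta$ has weight $0$ and $\omega_p=q^{-2}$ has weight $2$. Since $n+2<2g$, the quantization theorem gives
$$R\Gamma(P^s,\mathcal U)=R\Gamma(\NN,\mathcal U),\qquad R\Gamma(P^s,\mathcal U\otimes\omega_p)=R\Gamma(\NN,\mathcal U)[-1]$$
for $\mathcal U=\Theta^h\otimes\FF$ and all $h$. Applying this fiberwise over $C^n$, we get the same for $\mathcal U=\Theta^h\otimes R^{\otimes n}$. Serre duality on $P^s$ and (\ref{selfdual}) now yield
$$H^i(\NN,\Theta^h\otimes R^{\otimes n})^\vee\cong H^{3g-3-n-i}(\NN,\Theta^{-4-h}\otimes R^{\otimes n}).$$
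The remaining cases follow from those already proved.
\end{proof}

\section{Lagrangian degeneracy loci and Schur complexes}

For a partition $\nu$ we write $\Sch_\nu$ for the Schur functor, applied to complexes with the usual sign rule. The complex $\Sch_\nu R$ is a direct summand of $R^{\otimes|\nu|}$. We say that a complex $F$ is \textit{filtered} by the \textit{pieces} $Q_1,\ldots,Q_s$ if there are maps $0=F_0\to F_1\to\ldots\to F_s=F$ in the derived category with cones $Q_1,\ldots,Q_s$.

We work first in a universal situation. Let $T$ be a smooth stack, with a symplectic bundle $\mathcal S$ of rank $2N$ and a Lagrangian subbundle $A$. On the Lagrangian Grassmannian $X=\LG(\mathcal S)$, let $B$ be the tautological subbundle, $R=[B\to A^\vee]$ and $\Theta=\det R$. For $k<N$, let
$$\pi_k:X_k\to X$$
parameterize the $k$-dimensional subspaces $\VV\subset A\cap B$. The stack $X_k$ is smooth, because it is $\LG(\VV^\perp/\VV)$ over the Grassmann bundle $\mathrm{Gr}(k,A)\to T$. On $X_1$ we write $\ell$ for the tautological line and put
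$$R'=[B\to(A/\ell)^\vee]=\ker(R\to\ell^{-1}).$$

The next lemma is Bott's theorem for a two-term complex. A general form is due to Jiang \cite{J}, and the complex of functors in the proof is of the type introduced in \cite{Z}.

\begin{lemma}\label{bott}
Let $b\geq0$ and let $\nu$ be a partition. Then $R\pi_{1*}(\ell^{-b}\otimes\Sch_\nu R')$ is filtered by the following two pieces.
\begin{enumerate}
\item[(I)] The complex $\Sch_\tau R[-i]$, if $\tau=(\nu_1-1,\ldots,\nu_i-1,b+i,\nu_{i+1},\ldots)$ is a partition for some $i\geq0$, and zero otherwise.
\item[(II)] The complex $\Theta^{-1}\otimes\Sch_\nu R[1]$ if $b=0$, and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In the bundle of lines of $A$ over $X$, the stack $X_1$ is the zero locus of a regular section of $B^\vee\otimes\ell^{-1}$. Resolve $\OO_{X_1}$ by the Koszul algebra $\bigwedge^\bullet(B\otimes\ell)$. The underived direct images of its twists by $\ell^{-n}$, for $n\geq0$, form the differential graded algebra $\Sym R$. The only higher direct image comes from $\det B\otimes\ell^N$, when $n=0$. So the natural map $\Sym^nR\to R\pi_{1*}\ell^{-n}$ is an isomorphism for $n>0$, and has cone $\Theta^{-1}[1]$ for $n=0$.

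The complex $\Sch_\nu R'$ is quasi-isomorphic to the Schur complex of $R\to\ell^{-1}$, whose terms are $\Sch_{\nu/(1^n)}R\otimes\ell^{-n}[-n]$. Therefore the total complex
$$\bigoplus_{n\geq0}\Sch_{\nu/(1^n)}R\otimes\Sym^{b+n}R\,[-n]$$
maps to $R\pi_{1*}(\ell^{-b}\otimes\Sch_\nu R')$, with cone (II). This total complex is the value at $R$ of a complex of polynomial functors. At a vector space $U$, that complex computes the cohomology of $\OO(b)\otimes\Sch_\nu(\ker(U\to\OO(1)))$ on the projective space of rank one quotients of $U$. By Bott's theorem \cite[\S4.1]{W}, this cohomology is $\Sch_\tau U[-i]$ or zero. Polynomial functors form a semisimple category, so the complex of functors is homotopy equivalent to its cohomology. Evaluating at $R$ gives (I).
\end{proof}

\begin{proposition}\label{filtration}
Let $e\in\{0,1\}$. The complex $R\pi_{k*}(\det\VV^\vee)^{e}$ is filtered by pieces $\Theta^{-j}\otimes\Sch_\nu R[d]$ with $j\geq0$. Setting $a=2j+e$, each piece satisfies:
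\begin{enumerate}
\item $a\leq k+1$, and $\nu$ has at most $a$ columns and at most $k+1-a$ rows;
\item $\binom a2\leq d\leq\binom{k+1}2-|\nu|$.
\end{enumerate}
For $e=0$ the only piece with $j=0$ is $\OO$. For $e=1$ the pieces with $j=0$ are $\bigwedge^{k-2i}R[2i]$, once for each $0\leq i\leq k/2$. The filtration starts with the natural map from $\OO$, respectively with the map from $\bigwedge^kR$ induced by $R\to\VV^\vee$.
\end{proposition}

\begin{proof}
The case $k=0$ is trivial, and we pass from $k$ to $k+1$. The stack $X_1=\LG(\ell^\perp/\ell)$ is again a universal situation, with
$$R_1=[B/\ell\to(A/\ell)^\vee],\qquad\Theta_1=\Theta\otimes\ell^2.$$
Its $k$-th stack $(X_1)_k$ is the bundle of lines in $\VV$ over $X_{k+1}$. So the complex for $(X,k+1)$ is obtained from the complex for $(X_1,k)$ by tensoring with $\ell^{-e}$ and applying $R\pi_{1*}$.

Take a piece $\Theta_1^{-j}\otimes\Sch_\mu R_1[d]$ on $X_1$. Since $R_1$ is the cone of $\ell[1]\to R'$, the complex $\Sch_\mu R_1$ is filtered by the $\Sch_\nu R'\otimes\ell^c[2c]$, where $\mu/\nu$ is a horizontal strip with $c$ boxes, in increasing order of $c$. We must therefore push forward
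$$\Theta^{-j}\otimes\ell^{-(a-c)}\otimes\Sch_\nu R'[d+2c].$$
As $c\leq\mu_1\leq a$, Lemma \ref{bott} applies with $b=a-c$.

A piece of type (I) is $\Theta^{-j}\otimes\Sch_\tau R[d']$, with $d'=d+2c-i$. If $i>0$, then $i<\nu_1-b\leq c$. Hence $d'\geq d$. The partition $\tau$ has at most $a$ columns and at most one row more than $\mu$. Finally
$$|\tau|+d'\leq|\mu|+d+a\leq\binom{k+1}2+k+1.$$

A piece of type (II) occurs only when $c=\mu_1=a$, and then $\nu=(\mu_2,\mu_3,\ldots)$. In this case $a\leq k$, because either $a=0$ or $\mu$ has a row. The piece is $\Theta^{-j-1}\otimes\Sch_\nu R[d']$, with $d'=d+2a+1\geq\binom{a+2}2$. The partition $\nu$ has at most $a$ columns and $k-a$ rows, and
$$|\nu|+d'=|\mu|+d+a+1\leq\binom{k+1}2+k+1.$$
This proves (1) and (2) for $k+1$.

The pieces with $j=0$ are of type (I) and come from pieces with $j=0$. For $e=0$, the piece $\OO$ gives $\OO$. For $e=1$, consider the piece $\bigwedge^sR_1[d]$. The term $c=0$ gives $\bigwedge^{s+1}R[d]$, through the natural map $\bigwedge^{s+1}R\to\ell^{-1}\otimes\bigwedge^sR'$. The term $c=1$ has $b=0$ and $\nu=(1^{s-1})$. It gives $\OO[d+2]$ if $s=1$, and zero if $s\geq2$. The last assertions follow.
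\end{proof}

\begin{lemma}\label{reorder}
If $N$ is large with respect to $k$, the filtration can be chosen so that the pieces with $j=0$ come first, in their original order.
\end{lemma}

\begin{proof}
It suffices to show that $\operatorname{Ext}^*_X(\Sch_\nu R,\Theta^{-j}\otimes\Sch_\mu R)=0$ for $j\geq1$ and $N\gg0$, since then adjacent pieces can be interchanged. Put $s=|\nu|+|\mu|$. Up to pullbacks from $T$, the terms of $(\Sch_\nu R)^\vee\otimes\Theta^{-j}\otimes\Sch_\mu R$ are sums of bundles $\Sch_\alpha B^\vee$, where the weight $\alpha$ satisfies $-j-s\leq\alpha_i\leq-j$ for $i>s$. By Bott's theorem, such a bundle has cohomology along $X\to T$ only if the numbers $|\alpha_i+N+1-i|$ are distinct and non-zero. For $N>2s+j$, the last $N-s$ of these numbers are at most $N-s-1$, so this is impossible.
\end{proof}

We return to the curve. Take $T=\NN$, and let $\sigma:\NN\to X$ be the section given by the subbundle $B$ of \S1. Then $\GG_k=X_k\times_X\NN$. Suppose that $\GG_k$ is empty or of dimension $\rho(g,k)$. The local equations of $\sigma(\NN)$ then form a regular sequence on the smooth stack $X_k$, so the fiber product is Tor-independent. Thus the filtration pulls back to a filtration of $R\pi_*(\det\VV^\vee)^e$ on $\NN$.

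\begin{corollary}\label{pieces}
Assume that $\lfloor(k+1)^2/4\rfloor<2g-2$, and let $Q=\Theta^{-j}\otimes\Sch_\nu R[d]$ be one of the pieces. Then $R\Gamma(\NN,\Theta^h\otimes Q)$ is concentrated in degrees $\leq-d$ if $h\geq j$, is zero if $j-3\leq h<j$, and is concentrated in degrees $\geq\rho(g,k)$ if $h\leq j-4$.
\end{corollary}

\begin{proof}
We have $|\nu|\leq a(k+1-a)<2g-2$ and $3g-3-|\nu|-d\geq\rho(g,k)$. Apply Proposition \ref{window}.
\end{proof}

The assumption holds whenever $\rho(g,k)\geq-1$. For $k\leq4$ this follows from $g\geq5$, and for $k\geq5$ we have $2g-2\geq(k^2+k-2)/3>(k+1)^2/4$. It also holds for $(g,k)=(12,8)$.

\section{Exterior powers and symmetric products}

The goal of this section is to compute the cohomology of the pieces with $j=0$. Again $C$ is arbitrary.

\begin{proposition}\label{wedge}
For $m<g-1$ there is an isomorphism
$$R\Gamma\Big(\NN,\bigwedge\nolimits^{2m}R\Big)\cong R\Gamma\big(C^{(m)},K^{(m)}(-\Delta)\big)^\vee.$$
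In particular $H^0(\NN,\bigwedge^{2m}R)=I_m^\vee$. For $(E,V)\in\GG_{2m}$, the map $I_m^\vee\to\det V^\vee$ induced by $R\to\VV^\vee$ is evaluation at $\Pf(E,V)$, up to a non-zero constant.
\end{proposition}

Let $\KK_n$ be the direct image of $\EE^{\boxtimes n}$ along $C^n\times\NN\to C^n$. It is equivariant for the symmetric group $\Sigma_n$, and by (\ref{selfdual})
\begin{equation}\label{sym}
R\Gamma\Big(\NN,\bigwedge\nolimits^{2m}R\Big)=R\Gamma(C^{2m},\KK_{2m})^{\Sigma_{2m}}[2m].
\end{equation}
Let $Z\subset C^{2m}$ be the reduced locus where every point of $C$ occurs with even multiplicity. Its components $Z_\gamma\cong C^m$ are indexed by the partitions $\gamma$ of $\{1,\ldots,2m\}$ into pairs. For $m=1$, $Z$ is the diagonal.

The preimage of $\bigwedge^2\EE\otimes\OO_Z(Z)=\OO_Z$ in $(\EE\boxtimes\EE)(Z)$ is an extension of $\OO_Z$ by $\EE\boxtimes\EE$. Its class defines a map
$$\eta:\OO_Z[-1]\to\KK_2.$$
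Contraction with $s\otimes t$, for $s,t\in H^0(E)$, maps this extension to the residue sequence of $(K\boxtimes K)(Z)$, and acts on the quotient by $\pm s\wedge t$. Hence at the point $E$, the map $H^1(\OO_C)\to H^1(E)^{\otimes2}$ induced by $\eta$ is the transpose of $\bigwedge^2H^0(E)\to H^0(K)$, up to a non-zero constant. Cup products of $\eta$ give maps $\eta_\gamma:\OO_{Z_\gamma}[-m]\to\KK_{2m}$.

The first step of the next proof compares the length of a complex with the codimension of its support, as in \cite{XY}.

\begin{lemma}\label{line}
We have $\KK_{2m}=\HH[-m]$, where $\HH$ is a line bundle on $Z$. The stabilizer of each point of $Z$ acts trivially on the fiber of $\HH$. The map $\eta_\gamma$ is an isomorphism at the points of $Z_\gamma$ that lie on no other component.
\end{lemma}

\begin{proof}
By Theorem \ref{teleman} and Proposition \ref{window}, the fibers of $\KK_{2m}$ vanish outside $Z$. At a point of $Z$ with multiplicities $n_a$, the fiber lies in degrees $0,\ldots,m$. Its cohomology in degree $m$ is $H^m(\NN,\bigotimes\Sym^{n_a}\EE_{y_a})$. This space is one-dimensional by the proof of Lemma \ref{hecke}, and the stabilizer acts trivially on it. So $\KK_{2m}$ is locally a complex of free modules of length $m$, exact outside a set of codimension $m$. By the acyclicity lemma $\KK_{2m}=\HH[-m]$, where $\HH$ is Cohen--Macaulay and locally cyclic, with support $Z$. It remains to prove the last assertion, which shows that the scheme-theoretic support is generically reduced, and hence reduced.

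By Lemma \ref{hecke}(2) we may assume that $m=1$. Locally $\KK_2$ is the complex $z^r:\OO\to\OO$, where $z$ is an equation of the diagonal and $r\geq1$. Modulo $z$, the generator in degree zero is the section spanning $\bigwedge^2\EE_x\subset\EE_x\otimes\EE_x$. Thus $\eta(1)$ is a unit times $z^{r-1}$, and we have to show that $r=1$.

If $r\geq2$, this section extends to the first-order neighborhood of the diagonal. We get a map $\EE_x\to H^0(\EE|_{2x})$ lifting the identity of $\EE_x$. It extends from $\NN$ to $\MM$, since the complement has codimension at least two, and so it commutes with the automorphisms of every bundle. Take $E=L\oplus KL^{-1}$ with $\deg L\gg0$, and $f\in H^0(L^2K^{-1})$ with a simple zero at $x$. The automorphism $1+f$ is the identity on $E_x$, but it moves every lift to $E|_{2x}$ of a non-zero vector of $(KL^{-1})_x$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wedge}]
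The image of $Z$ in $C^{(2m)}$ is $C^{(m)}$, embedded by $D\mapsto2D$. Let $\mathcal L$ be the invariant part of the direct image of $\HH$. It is a Cohen--Macaulay sheaf of rank one on $C^{(m)}$, hence a line bundle. By (\ref{sym}), the complex that we want is $R\Gamma(C^{(m)},\mathcal L)[m]$.

Let $\OO(-\delta)$ be the sheaf on $C^{(m)}$ of antisymmetric functions on $C^m$, so that $\omega_{C^{(m)}}=K^{(m)}(-\delta)$. Since $\eta$ has odd degree, permuting the pairs of $\gamma$ multiplies $\eta_\gamma$ by the sign of the permutation. So the invariant part of $\bigoplus_\gamma\eta_\gamma$ is a map
$$u:\OO(-\delta)\to\mathcal L.$$
By Lemma \ref{line} it is an isomorphism outside $\Delta$. Thus $\mathcal L=\OO(-\delta+r\Delta)$ for some $r\geq0$, and by Serre duality
$$R\Gamma(C^{(m)},\mathcal L)[m]=R\Gamma(C^{(m)},K^{(m)}(-r\Delta))^\vee.$$
On $H^m$, the map $u$ is the multiplication $\Sym^mH^1(\OO_C)\to H^0(\NN,\bigwedge^{2m}R)$, and it is the transpose of the inclusion $H^0(K^{(m)}(-r\Delta))\subset\Sym^mH^0(K)$. The map $\bigwedge^\bullet R\to\bigwedge^\bullet\VV^\vee$ is multiplicative. So by the description of $\eta$, the composite $\Sym^mH^1(\OO_C)\to\det V^\vee$ is a non-zero multiple of $\Pf(E,V)$. In particular, every Pfaffian lies in $H^0(K^{(m)}(-r\Delta))$.

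It remains to see that $r=1$. Over a general point of $\Delta$ we have $\KK_{2m}=\KK_4\boxtimes\KK_2^{\boxtimes(m-2)}$ by Lemma \ref{hecke}(2), so we may take $m=2$. At a point of the small diagonal of $C^4$, the sheaf $\HH$ has an invariant local generator. The sections in the image of $u$ vanish at that point, because antisymmetric functions do. Hence $r\geq1$.

For the other inequality, choose a line bundle $L$ of degree $g-1$ with $h^0(L)\geq2$. Take independent sections $s_1,s_2\in H^0(L)$ and $t_1,t_2\in H^0(KL^{-1})$. They span a space $V$ of sections of the semistable bundle $E=L\oplus KL^{-1}$. The polarization of $\Pf(E,V)$ is a non-zero multiple of
$$\big(s_1(x)s_2(y)-s_2(x)s_1(y)\big)\big(t_1(x)t_2(y)-t_2(x)t_1(y)\big).$$
It vanishes to order exactly two along the diagonal of $C^2$, that is, to order one along $\Delta$. Hence $r\leq1$.
\end{proof}

\section{The cohomology of $W_k$ and the equations of secant varieties}

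\begin{proof}[Proof of Theorem \ref{acm}]
By (\ref{GW}) we can work on $\GG_k$. We use the filtration of $R\pi_*\OO$. By Corollary \ref{pieces}, no twist of a piece has cohomology in the degrees $0<i<\rho$. This proves the vanishing.

The cone of $\OO\to R\pi_*\OO$ is filtered by pieces with $j\geq1$, and hence with $d\geq1$. No twist of these has cohomology in degree zero, so the restriction maps are surjective. For $h=0$ they have no cohomology in negative degrees either, so $H^0(W_k,\OO)=\cc$. Since $W_k$ is reduced and $\dim W_k\leq\rho$, the vanishing shows that the section ring is Cohen--Macaulay.
\end{proof}

Now let $k=2m$ and $\rho=\rho(g,2m)$. Suppose that $m(m+1)<2g-2$, and that $\GG_{2m}$ is empty or of dimension $\rho$. Proposition \ref{filtration} and Lemma \ref{reorder} give a distinguished triangle
\begin{equation}\label{triangle}
F_0\to R\Gamma(\GG_{2m},\det\VV^\vee)\to F_-,
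\end{equation}
where $F_0$ and $F_-$ are filtered by the cohomology of the pieces with $j=0$ and with $j\geq1$ respectively. By Corollary \ref{pieces}, $F_-$ lies in degrees $\geq\rho$ and $F_0$ lies in degrees $\leq0$. The pieces $\bigwedge^{2m-2i}R[2i]$ with $i\geq1$ contribute only in degrees $\leq-2$. Hence Proposition \ref{wedge} and Lemma \ref{secant} give
\begin{equation}\label{F0}
H^0(F_0)=I_m^\vee,\qquad\chi(F_0)=\sum_{i=0}^m\,[t^i]\,(1+t)^g(1-t)^{2i-1}.
\end{equation}
The map from $H^0(F_0)$ to $H^0(\GG_{2m},\det\VV^\vee)$ is evaluation on Pfaffians.

\begin{proof}[Proof of Theorem \ref{main}]
The triangle (\ref{triangle}) is available for $\rho\geq-1$, by Theorem \ref{petri} and the remark after Corollary \ref{pieces}.

If $\rho\geq0$, then $H^{-1}(F_-)=0$, so $I_m^\vee\to H^0(\GG_{2m},\det\VV^\vee)$ is injective. A linear form on $I_m$ that kills every Pfaffian gives a section vanishing at every point of the reduced stack $\GG_{2m}$. It is therefore zero, and (1) follows. If $\rho\geq1$, then also $H^0(F_-)=0$, which proves (2).

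Let $\rho\geq-1$ and $i<0$. The groups $H^{i-1}(F_-)$ and $H^i(\GG_{2m},\det\VV^\vee)$ both vanish, so $H^i(F_0)=0$. Thus $\dim I_m=\chi(F_0)$, and (3) follows from (\ref{F0}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $(g,m)=(13,4)$ we have $\rho=0$ and
$$\dim I_4=1+12+42+16-69=2.$$
For $(g,m)=(19,5)$ we have $\rho=-1$, so $\GG_{10}$ is empty, and
$$\dim I_5=1+18+117+294+54-468=16.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{twelve}]
Assume that $\GG_8$ is empty. Since $20<2g-2=22$, the triangle (\ref{triangle}) applies and gives $I_4^\vee\cong H^{-1}(F_-)$. The pieces with $1\leq j\leq3$ have no cohomology. Any other piece in $F_-$ has $j=4$ and $a=9$, so $\nu$ is empty and $d=36$ by Proposition \ref{filtration}. By the duality in the proof of Proposition \ref{window}, the cohomology of $\Theta^{-4}$ on $\NN$ is concentrated in degree $33$. So $F_-$ is concentrated in degree $-3$, and $I_4=0$. For a general curve $\GG_8$ is empty, because $\rho(12,8)=-3$.
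\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses the generality of $C$ only to know that $\GG_{2m}$ is empty or reduced of the expected dimension. The theorem holds for every curve with this property.
\end{remark}

\begin{remark}
For $\rho<-1$ the sum in Theorem \ref{main}(3) need not be the dimension of $I_m$. For $(g,m)=(12,4)$ it equals $1$, whereas $I_4=0$ on a general curve. It also equals $1$ for $(g,m)=(18,5)$, where $\rho=-4$. In that case the pieces with $j=4$ and $j=5$ both contribute to $F_-$, and we have not been able to decide whether $I_5$ vanishes.
\end{remark}

\end{document}
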